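\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Piic}{\mathbb{P}_{\mathrm{iic}}}
\newcommand{\Eiic}{\mathbb{E}_{\mathrm{iic}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\title{A short proof of chemical subdiffusivity\\ for critical 2D percolation}
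\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ganguly and Lee that random walk on the
incipient infinite cluster of $\Z^2$ is subdiffusive in the graph metric. The
walk is observed only when it stands at the midpoint of a long simple path. The
tools are the Carne--Varopoulos bound and the RSW, FKG and BK inequalities.

The argument also improves the exponent. In terms of the one-arm and two-arm
exponents $\eta_1<\eta_2$, the maximal displacement in $T$ steps has root mean
square at most $T^{1/\beta+o(1)}$, where
\[
   \beta = 2+\frac{\eta_2-\eta_1}{2-\eta_2}.
\]
The earlier bound has $2-\eta_1$ in the denominator. The general theorems of
Ganguly and Lee on stationary random graphs follow as well.
\end{abstract}

\tableofcontents

\section{Introduction}

In critical bond percolation on $\Z^2$, the edges are open independently with
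probability $1/2$. Let $\Pr$ denote this law. Put $\cS(n):=[-n,n]^2\cap\Z^2$ and
$\partial\cS(n):=\{x\in\Z^2:\|x\|_\infty=n\}$, and write $\leftrightarrow$ for
connection by an open path. All open clusters are almost surely finite, but
Kesten \cite[Thm.~3]{Kes86a} proved that the limit
\begin{equation}\label{eq:iic}
   \Piic(A):=\lim_{n\to\infty}\Pr\bigl(A\mid 0\leftrightarrow\partial\cS(n)\bigr)
\end{equation}
exists for every event $A$ that depends on finitely many edges. It extends to a
probability measure under which the open cluster $G$ of the origin is infinite.
This graph is the \emph{incipient infinite cluster} (IIC).

Let $\{X_t\}$ be simple random walk on $G$ with $X_0=0$. We keep the symbols
$\Piic$ and $\Eiic$ when averaging over both the configuration and the walk. The
quantity of interest is
\[
   \cM_T:=\max_{0\le t\le T}\dist_G(X_0,X_t),
\]
where $\dist_G$ is the graph metric, also called the \emph{chemical distance}.

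\paragraph{Euclidean and chemical subdiffusivity}
Kesten \cite{Kes86b} showed that the Euclidean displacement of the walk grows
more slowly than $T^{1/2}$ by a power of $T$. Damron, Hanson and Sosoe
\cite{DHS13} gave a quantitative version. The chemical distance can be
polynomially larger than the Euclidean one \cite{AB99}, and a subdiffusive bound
on $\cM_T$ was first obtained by Ganguly and Lee \cite{GL22}. More recently,
{\DJ}ankovi\'c, Markering, Miller and Yuan \cite{DMMY26} identified the scaling
limits of the metric and the walk for site percolation on the triangular
lattice.

The proof in \cite{GL22} builds a conformal weight from random coverings at all
scales and applies the Markov type theory of \cite{Lee17}, which uses Bourgain's
embedding theorem. The weight is controlled by mass transport, through J\'arai's
description of the IIC \cite{Jar03}, together with Kesten's estimates for the
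size of the backbone and for both tails of the volume. The proof below needs
none of these results.

\paragraph{Arm exponents and the speed of the walk}
Let $\pi_1(n):=\Pr(0\leftrightarrow\partial\cS(n))$. Let $\pi_2(n)$ be the
$\Pr$-probability that there are \emph{two arms} from $0$ to $\partial\cS(n)$,
meaning two open paths that share only the vertex $0$. Fix any
$\eta_1,\eta_2,\eta_{21}>0$ for which
\begin{equation}\label{eq:exponents}
   \pi_1(n)\le n^{-\eta_1+o(1)},\qquad
   \pi_2(n)\le n^{-\eta_2+o(1)},\qquad
   \frac{\pi_2(n)}{\pi_1(n)}\le n^{-\eta_{21}+o(1)}.
\end{equation}
Such numbers exist, since $\pi_1$ decays polynomially \cite[Ch.~11]{Gri99} and
$\pi_2\le\pi_1^2$ by the BK inequality. Necessarily $\eta_2\le1$, as the proof
of Lemma~\ref{lem:paths} will confirm.

\begin{theorem}\label{thm:main}
If $0<\delta<\eta_{21}/(2-\eta_2)$, then as $T\to\infty$,
\[
   \Eiic\Bigl[\max_{0\le t\le T}\dist_G(X_0,X_t)^2\Bigr]
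   \le T^{1/(1+\delta/2)+o(1)}.
\]
\end{theorem}

The main theorem of Ganguly and Lee \cite[Thm.~1.2]{GL22} is this bound for
$\delta<\eta_{21}/(2-\eta_1)$. One may always take $\eta_2=\eta_1+\eta_{21}$ in
\eqref{eq:exponents}, so the range above is strictly larger. On the triangular
lattice the arm exponents are $\eta_1=5/48$ \cite{LSW02} and
$\eta_2=0.3566\ldots$ \cite{NQSZ23}. If these values also hold on $\Z^2$, as is
expected, then the threshold for $2+\delta$ moves from about $2.133$ to about
$2.154$.

\paragraph{Midpoints of long paths}
Let $\sfB_r$ be the set of midpoints of simple paths of length $2r$. A simple
path has at most $2r$ vertices outside $\sfB_r$. The walk observed on $\sfB_r$
is reversible, and hence at most diffusive up to a logarithm. This gives
\[
   \E[\cM_T^2]\lesssim r^2+(\log T)\,
   \E[\text{number of visits to $\sfB_r$ by time $T$}]
\]
on any graph of polynomial growth (Theorem~\ref{thm:walk}).

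Two lemmas bound the number of visits on the IIC. A point of $\sfB_r$ has two
arms to distance $R$, unless an open simple path of length $r$ fits in the box
of radius $R$ around it. Lemma~\ref{lem:paths} shows that this exception is
negligible for $r=R^a$ with $a>2-\eta_2$. Lemma~\ref{lem:transfer} shows that
passing from Bernoulli percolation to the IIC seen from $X_t$ costs a factor
$O(1/\pi_1(R))$. So the expected fraction of time spent in $\sfB_r$ is at most
about $\pi_2(R)/\pi_1(R)$, and it remains to choose $R$.

\paragraph{Sources of the ideas}
Applying the Carne--Varopoulos bound to the walk observed on a backbone is
Kesten's idea \cite{Kes86b}; see also \cite{DHS13}. Curien and Marzouk
\cite[Lem.~1]{CM19} turned it into a general criterion, and applied it to
subsets of planar maps defined without reference to the root.
Theorem~\ref{thm:walk} is a mean-square form of their argument for the set
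$\sfB_r$. From \cite{GL22} we take the insight that long chemical paths lie
mostly in a root-independent set of density about $\pi_2/\pi_1$. The use of BK
and a bootstrap in Lemma~\ref{lem:paths} is modeled on Hutchcroft's treatment of
the largest cluster \cite{Hut21}. Exponential tails for longest open paths in
high dimensions appear in \cite{CHS21}. The gluing estimate behind
Lemma~\ref{lem:transfer} goes back to \cite{Kes86a}. What we add is the choice
of $\sfB_r$ and the two short lemmas that this choice makes sufficient.

\subsection{Preliminaries}

Graphs are simple and locally finite, and random walks run on connected graphs
with at least one edge. The length of a path is its number of edges, and a path
is \emph{simple} if it repeats no vertex. The closed ball in $\dist_G$ is
$B_G(x,r)$. An edge of $\cS(n)$ is one with both ends in $\cS(n)$. We write
$f\lesssim g$ if $f\le Cg$ for an absolute constant $C$.

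The only input on Markov chains is the following; see also
\cite[Thm.~13.4]{LP16}.

\begin{theorem}[Carne--Varopoulos \cite{Car85,Var85}]\label{thm:cv}
Let $Q$ be an irreducible transition matrix on a finite set, reversible with
respect to a positive measure $\mu$. Put $\rho(u,v):=\min\{j\ge0:Q^j(u,v)>0\}$.
Then for all $k\ge1$,
\[
   Q^k(u,v)\le2\sqrt{\mu(v)/\mu(u)}\;e^{-\rho(u,v)^2/(2k)}.
\]
\end{theorem}

We use three textbook facts about $\Pr$; see \cite[Chs.~2 and~11]{Gri99}.
\begin{itemize}
\item \emph{FKG.} Increasing events are positively correlated.
\item \emph{BK.} If $A$ is increasing and depends on finitely many edges, then
the probability that $A$ is witnessed by $k$ disjoint sets of open edges is at
most $\Pr(A)^k$.
\item \emph{RSW.} The box $\cS(s)$ has an open left--right crossing with
probability at least $1/2$. Moreover, the following two events have
probabilities bounded away from zero over integers $s\ge1$: an open circuit in
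$\{s/2\le\|x\|_\infty\le s\}$ surrounds the origin, and
$\cS(s/2)\leftrightarrow\partial\cS(2s)$.
\end{itemize}
With $\pi_1(R,n):=\Pr(\partial\cS(R)\leftrightarrow\partial\cS(n))$, they give
the standard estimates
\begin{equation}\label{eq:rsw}
   \pi_1(R)\gtrsim 1/R,\qquad
   \pi_1(R)\,\pi_1(R,n)\lesssim\pi_1(2n)\quad\text{for }n\ge2R.
\end{equation}
The first is a union bound over the starting point of a crossing of $\cS(R)$.
For the second, intersect the two connection events on the left with the RSW
circuits for $s=R,2R,n$ and the RSW connections for $s=R,n$. The intersection
implies $0\leftrightarrow\partial\cS(2n)$, and FKG applies.

\section{The speed of the random walk}

\subsection{An intrinsic backbone}

\begin{definition}
For a graph $G$ and an integer $r\ge1$, the \emph{$r$-backbone} $\sfB_r$ is the
set of midpoints of simple paths of length $2r$ in $G$.
\end{definition}

Apart from its first $r$ and last $r$ vertices, every vertex of a simple path is
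such a midpoint. Thus
\begin{equation}\label{eq:key}
   \text{every simple path has at most $2r$ vertices outside $\sfB_r$.}
\end{equation}

\begin{theorem}\label{thm:walk}
Let $\{X_t\}$ be simple random walk from a fixed vertex of a fixed graph $G$.
For integers $r,T\ge1$ and $N:=|B_G(X_0,T)|$,
\[
   \E[\cM_T^2]\le 1+8r^2+4\log(2N^2T^3)\sum_{t=1}^T\Pr(X_t\in\sfB_r).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:walk}}

Let $H$ be the finite graph induced on $B_G(X_0,T)$. We may run the walk on $H$,
because this does not change the law of its first $T$ steps. Put
$\sfB:=\sfB_r\cap V(H)$. Before the walk first meets $\sfB$, we have
$\dist_G(X_0,X_t)\le2r$ by loop erasure and \eqref{eq:key}. In particular we may
assume that $\sfB$ is nonempty.

Let $\sigma_0<\sigma_1<\cdots$ be the times at which the walk is in $\sfB$, and
set $Y_k:=X_{\sigma_k}$. This is an irreducible Markov chain on $\sfB$. Call a
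path of positive length in $H$ an \emph{excursion} if its ends are in $\sfB$ and
its interior vertices are not. The transition matrix $Q$ of $\{Y_k\}$ satisfies
\[
   \deg_H(u)\,Q(u,v)=\sum_{\text{excursions }(u,z_1,\dots,z_j,v)}\
   \prod_{i=1}^j\frac1{\deg_H(z_i)}.
\]
The right side is symmetric in $u$ and $v$, so $Q$ is reversible with respect to
$\deg_H$. Let $\rho$ be the associated distance from Theorem~\ref{thm:cv}.

Suppose that $\sigma_k\le t<\sigma_{k+1}$. Travel from $X_0$ to $Y_0$ along the
walk, from $Y_0$ to $Y_k$ by $\rho(Y_0,Y_k)$ excursions, and from $Y_k$ to $X_t$
along the walk. This route meets at most $\rho(Y_0,Y_k)+1$ vertices of $\sfB$.
Erasing its loops and using \eqref{eq:key} gives
\begin{equation}\label{eq:compare}
   \dist_G(X_0,X_t)\le2r+\rho(Y_0,Y_k).
\end{equation}
If $t\le T$, then also $k\le L:=\#\{1\le s\le T:X_s\in\sfB\}$.

Set $\lambda:=\log(2N^2T^3)$. Condition on $Y_0$ and sum the bound of
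Theorem~\ref{thm:cv} over $k$ and the possible values of $Y_k$. This yields
\[
   \Pr\bigl(\rho(Y_0,Y_k)^2>2\lambda k\text{ for some }k\le T\bigr)
   \le T\cdot N\cdot2\sqrt N e^{-\lambda}\le T^{-2}.
\]
On this event we use $\cM_T\le T$. Off it, \eqref{eq:compare} gives
$\cM_T\le2r+\sqrt{2\lambda L}$. Hence $\E[\cM_T^2]\le1+8r^2+4\lambda\,\E[L]$.
\qed

\subsection{Stationary random graphs}

This subsection recovers the general results of \cite{GL22} and is not needed
for Theorem~\ref{thm:main}. A random rooted graph $(G,X_0)$ is \emph{stationary}
if it has the same law as $(G,X_1)$, up to rooted isomorphism.

\begin{corollary}\label{cor:stationary}
Let $(G,X_0)$ be stationary. Suppose there are constants $C,d,\delta>0$ such
that, for all $r\ge1$, we have $|B_G(X_0,r)|\le Cr^d$ almost surely and
$\Pr(X_0\in\sfB_r)\le Cr^{-\delta}$. Then
\[
   \E[\cM_T^2]=O\bigl((T\log T)^{1/(1+\delta/2)}\bigr)\qquad\text{for }T\ge2.
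\]
\end{corollary}

\begin{proof}
The set $\sfB_r$ does not depend on the root, so
$\Pr(X_t\in\sfB_r)=\Pr(X_0\in\sfB_r)$. Apply Theorem~\ref{thm:walk}
conditionally on $(G,X_0)$, with $r=\lceil(T\log T)^{1/(2+\delta)}\rceil$.
\end{proof}

\begin{remark}[Covering systems]
The hypotheses of \cite[Thms.~2.7 and~2.15]{GL22} include the following, for
constants $M>1$ and $\varepsilon,\eta,c,d'>0$. The stationary graph $G$ lies in
a base graph whose balls of radius $r$ have $O(r^d)$ vertices. For each $k\ge1$,
the base graph is covered by \emph{patches} of diameter at most $M^k$, and the
base ball of radius $\varepsilon M^k$ about each vertex $v$ lies in some patch
$S_v$. A patch $S$ is \emph{deep} if it contains such a ball whose center is
joined in $G$ to the outside of $S$. The \emph{backbone} of $S$ consists of its
vertices that are joined to the outside by two otherwise disjoint paths of $G$.
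Finally, each of these two events has probability $O(M^{-\eta k})$:
\begin{enumerate}
\item[(i)] $X_0$ is in the backbone of a deep patch;
\item[(ii)] $X_0$ is in a patch with at least $cM^{kd'}$ vertices of $G$.
\end{enumerate}
Their Theorem~2.7 corresponds to $d'=d$, where (ii) is impossible for large $c$.
The conclusion of both theorems is
$\E[\cM_T^2]=O(T^{1/(1+\eta/(2d'))}(\log T)^4)$.

To deduce this, take $r=\lceil cM^{kd'}\rceil$ and suppose that $X_0\in\sfB_r$.
If (ii) fails, then both halves of a simple path of length $2r$ centered at
$X_0$ have too many vertices to stay in $S_{X_0}$, so (i) holds. Therefore
$\Pr(X_0\in\sfB_r)=O(r^{-\eta/d'})$ for these $r$, and then for all $r$ because
$\sfB_r$ decreases in $r$. Corollary~\ref{cor:stationary} with $\delta=\eta/d'$
gives both theorems, with a smaller power of the logarithm.
\end{remark}

\section{The incipient infinite cluster}

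We first work under the Bernoulli measure $\Pr$, with $\sfB_r$ the $r$-backbone
of the graph of all open edges. Let $\ell(R)$ be the length of the longest open
simple path in $\cS(R)$. The event
\[
   A_{R,r}:=\{\text{there are two arms from $0$ to $\partial\cS(R)$}\}
   \cup\{\ell(R)\ge r\}
\]
depends only on the edges of $\cS(R)$. If $0$ is the midpoint of an open simple
path of length $2r$, then either both halves reach $\partial\cS(R)$ or one half
stays inside $\cS(R)$. Thus
\begin{equation}\label{eq:local}
   \{0\in\sfB_r\}\subseteq A_{R,r}.
\end{equation}

\begin{lemma}\label{lem:paths}
Fix $a>2-\eta_2$ and let $r=\lceil R^a\rceil$. For every $K>0$, as $R\to\infty$,
\begin{equation}\label{eq:paths}
   \Pr(A_{R,r})\le\pi_2(R)+O(R^{-K}).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
   \alpha:=\limsup_{n\to\infty}\frac{\log\E[\ell(n)]}{\log n}.
\]
We have $1\le\alpha\le2$, because $\cS(n)$ is crossed with probability at least
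$1/2$ and $\ell(n)\le|\cS(n)|$. We prove \eqref{eq:paths} for every $a>\alpha$,
and then use it to show that $\alpha\le2-\eta_2$.

Let $a>\alpha$ and $m:=\lceil2\,\E[\ell(R)]\rceil$, so that
$\Pr(\ell(R)\ge m)\le1/2$. A simple path of length $km$ splits into $k$
edge-disjoint simple paths of length $m$. By the BK inequality,
\[
   \Pr(\ell(R)\ge km)\le2^{-k}.
\]
Taking $k=\lfloor r/m\rfloor\ge R^{a-\alpha-o(1)}$ proves \eqref{eq:paths}.

Next, \eqref{eq:key} gives $\ell(n)\le2r+|\sfB_r\cap\cS(n)|$ for every $n$. By
translation invariance, \eqref{eq:local} and \eqref{eq:paths},
\[
   \E[\ell(n)]\le2r+|\cS(n)|\,\Pr(A_{R,r})\lesssim R^a+n^2R^{-\eta_2+o(1)}.
\]
The choice $R=\lceil n^{2/(a+\eta_2)}\rceil$ shows that
$\alpha\le2a/(a+\eta_2)$. Let $a\downarrow\alpha$ and divide by $\alpha$ to get
$\alpha+\eta_2\le2$.
\end{proof}

The second lemma carries any local estimate over to the IIC as seen from the
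walker. For an event $A$ and $x\in\Z^2$, let $A^x$ be the event that $A$ occurs
when $x$ is taken as the origin.

\begin{lemma}\label{lem:transfer}
If $A$ depends only on the edges of $\cS(R)$, then for all $t\ge0$,
\[
   \Piic\bigl(A^{X_t}\bigr)\lesssim\frac{\Pr(A)}{\pi_1(R)}.
\]
\end{lemma}

\begin{proof}
Let $p_t(x,y)$ be the transition probabilities of the walk on the open edges,
where the walk stays put at an isolated vertex. Degrees are at most $4$, so
reversibility gives $p_t(x,y)\le4p_t(y,x)$. The probability to be bounded is
$\Eiic[F]$, where
\[
   F:=\sum_x p_t(0,x)\one_{A^x}
\]
depends on finitely many edges.

Write $O_n:=\{0\leftrightarrow\partial\cS(n)\}$ and take $n\ge\max(t,2R)$. If
$O_{2n}$ occurs and $p_t(0,x)>0$, then $x\leftrightarrow\partial\cS(2n)$ and
$\|x\|_\infty\le n$, so $O_n^x$ occurs. By translation invariance of $\Pr$,
\[
   \E[F\one_{O_{2n}}]
   \le\sum_x\E\bigl[p_t(0,x)\one_{A^x\cap O_n^x}\bigr]
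   =\E\Bigl[\one_{A\cap O_n}\sum_xp_t(-x,0)\Bigr]
   \le4\,\Pr(A\cap O_n).
\]
On $O_n$, some open path joins $\partial\cS(R)$ to $\partial\cS(n)$ without
using an edge of $\cS(R)$. The existence of such a path is independent of $A$.
By \eqref{eq:rsw},
\[
   \E[F\mid O_{2n}]\le\frac{4\,\Pr(A)\,\pi_1(R,n)}{\pi_1(2n)}
   \lesssim\frac{\Pr(A)}{\pi_1(R)}.
\]
Let $n\to\infty$ and use \eqref{eq:iic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a:=\eta_{21}/\delta$, so that $a>2-\eta_2$, and let $r:=\lceil R^a\rceil$.
By \eqref{eq:local}, the event $X_t\in\sfB_r$ implies $A_{R,r}^{X_t}$. Apply
Lemma~\ref{lem:transfer}, then Lemma~\ref{lem:paths} with $K=1+\eta_{21}$, and
recall that $\pi_1(R)\gtrsim1/R$. Uniformly in $t$, we obtain
\[
   \Piic(X_t\in\sfB_r)\lesssim\frac{\pi_2(R)+O(R^{-K})}{\pi_1(R)}
   \le R^{-\eta_{21}+o(1)}=r^{-\delta+o(1)}.
\]
Since $|B_G(0,T)|\le(2T+1)^2$, averaging Theorem~\ref{thm:walk} over $G$ gives,
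for $T\ge2$,
\[
   \Eiic[\cM_T^2]\lesssim r^2+(T\log T)\,r^{-\delta+o(1)}.
\]
Choose $R=\lceil T^{1/(a(2+\delta))}\rceil$. Then $r=T^{1/(2+\delta)+o(1)}$, and
both terms are $T^{2/(2+\delta)+o(1)}$.
\end{proof}

\begin{thebibliography}{DMMY26}

\bibitem[AB99]{AB99}
M.~Aizenman and A.~Burchard.
H\"older regularity and dimension bounds for random curves.
\emph{Duke Math. J.} 99, 1999.

\bibitem[Car85]{Car85}
T.~K. Carne.
A transmutation formula for Markov chains.
\emph{Bull. Sci. Math.} 109, 1985.

\bibitem[CHS21]{CHS21}
S.~Chatterjee, J.~Hanson, and P.~Sosoe.
Subcritical connectivity and some exact tail exponents in high dimensional
percolation. arXiv:2107.14347, 2021.

\bibitem[CM19]{CM19}
N.~Curien and C.~Marzouk.
Infinite stable Boltzmann planar maps are subdiffusive.
arXiv:1910.09623, 2019.

\bibitem[DHS13]{DHS13}
M.~Damron, J.~Hanson, and P.~Sosoe.
Subdiffusivity of random walk on the 2D invasion percolation cluster.
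\emph{Stochastic Process. Appl.} 123, 2013.

\bibitem[DMMY26]{DMMY26}
I.~{\DJ}ankovi\'c, M.~Markering, J.~Miller, and Y.~Yuan.
The scaling limit of random walk and the intrinsic metric on planar critical
percolation. arXiv:2604.14122, 2026.

\bibitem[GL22]{GL22}
S.~Ganguly and J.~R. Lee.
Chemical subdiffusivity of critical 2D percolation.
\emph{Comm. Math. Phys.} 389, 2022.
Theorem numbers refer to arXiv:2005.08934.

\bibitem[Gri99]{Gri99}
G.~Grimmett.
\emph{Percolation}. Second edition, Springer, 1999.

\bibitem[Hut21]{Hut21}
T.~Hutchcroft.
Power-law bounds for critical long-range percolation below the upper-critical
dimension. \emph{Probab. Theory Related Fields} 181, 2021. arXiv:2008.11197.

\bibitem[J\'ar03]{Jar03}
A.~A. J\'arai.
Incipient infinite percolation clusters in 2D.
\emph{Ann. Probab.} 31, 2003.

\bibitem[Kes86a]{Kes86a}
H.~Kesten.
The incipient infinite cluster in two-dimensional percolation.
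\emph{Probab. Theory Related Fields} 73, 1986.

\bibitem[Kes86b]{Kes86b}
H.~Kesten.
Subdiffusive behavior of random walk on a random cluster.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22, 1986.

\bibitem[Lee17]{Lee17}
J.~R. Lee.
Conformal growth rates and spectral geometry on distributional limits of graphs.
arXiv:1701.01598, 2017.

\bibitem[LP16]{LP16}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem[LSW02]{LSW02}
G.~F. Lawler, O.~Schramm, and W.~Werner.
One-arm exponent for critical 2D percolation.
\emph{Electron. J. Probab.} 7, 2002.

\bibitem[NQSZ23]{NQSZ23}
P.~Nolin, W.~Qian, X.~Sun, and Z.~Zhuang.
Backbone exponent for two-dimensional percolation.
arXiv:2309.05050, 2023.

\bibitem[Var85]{Var85}
N.~Th. Varopoulos.
Long range estimates for Markov chains.
\emph{Bull. Sci. Math.} 109, 1985.

\end{thebibliography}
\end{document}
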